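\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\calA}{\mathcal A}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\begin{center}
{\LARGE\bf Volume growth of Calabi--Yau metrics\\[2mm] with algebraic potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} We consider a complete Ricci-flat K\"ahler manifold $X$ whose K\"ahler potential, in one chart formed by global holomorphic functions, is a linear combination of algebraic functions and logarithms of algebraic functions. We prove that $X$ has Euclidean volume growth and that the coordinate functions grow polynomially. The volume ratio is bounded below in terms of the dimension and the algebraic degree alone. It follows that no choice of holomorphic functions brings the metrics of Tian--Yau, Atiyah--Hitchin or Hitchin to this form. A complete hyperk\"ahler four-manifold has such a potential exactly when it is an ALE space.
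\end{quote}

\tableofcontents

\section{Introduction}

The classical explicit Ricci-flat K\"ahler metrics of Eguchi--Hanson and Calabi (\cite{EH}, \cite{Ca2}), and the hyperk\"ahler quotients of vector spaces (\cite{HKLR}, \cite{Kr1}), all have local potentials of the form
\begin{equation}\label{shape}
\varphi=A_0+c_1\log A_1+\dots+c_m\log A_m ,
\end{equation}
where the $c_i$ are constants and the $A_i$ are algebraic functions of the coordinates and their conjugates. The following definition captures this property.

\begin{definition}\label{main_def}
Let $(X,\omega)$ be a connected K\"ahler manifold of complex dimension $n\ge1$, and let $z=(z_1,\dots,z_n)\colon X\to\C^n$ be a holomorphic map. We say that $X$ has an {\em algebraic potential of degree at most $D$} with respect to $z$ if on some non-empty open set:
\begin{itemize}
\item[(i)] the functions $z_1,\dots,z_n$ are coordinates;
\item[(ii)] $\omega=\sqrt{-1}\,\partial\bar\partial\varphi$ for a real analytic real function $\varphi$, and each derivative $\partial\varphi/\partial z_a$ satisfies an equation $P_a(z,\bar z,\partial\varphi/\partial z_a)=0$, where $P_a$ is a non-zero polynomial of degree at most $D$.
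\end{itemize}
\end{definition}

\begin{remark}
A potential of the form (\ref{shape}) satisfies (ii) for some $D$. The manifold $X$ need not be algebraic, and the map $z$ need not be injective or proper. If $X$ is an affine variety, the $z_a$ may be regular functions, but transcendental ones are allowed as well.
\end{remark}

Other well-known complete Ricci-flat metrics come from transcendental constructions. The potential of the Taub--NUT metric on $\C^2$ is defined implicitly through exponentials (\cite{Le}), and the Atiyah--Hitchin metric involves elliptic integrals (\cite{AH}). The metrics of Tian--Yau (\cite{TY}) and Hitchin (\cite{Hi1}) are obtained by solving partial differential equations. None of this rules out an algebraic formula in better coordinates. Which complete Calabi--Yau metrics have one? This is a non-compact version of the long-standing problem of finding Ricci-flat metrics in closed form, see \cite{Do} and \cite{BHJ}.

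The closest earlier results known to us assume that $\varphi$ or $e^\varphi$ is a finite sum of squared moduli of holomorphic functions. Umehara showed that a K\"ahler--Einstein submanifold of $\C^N$ is totally geodesic (\cite{Um}), and Hulin that a compact one in $\mathbb P^N$ has positive Einstein constant (\cite{Hu}). In another direction, Y.~Li pointed out that algebraic functions are expected to grow polynomially when the volume growth is Euclidean, while they grow exponentially for metrics of Taub--NUT type (\cite{Li}). We show that volume growth is a general obstruction to algebraicity. No assumption on the curvature or on the asymptotic geometry is needed.

\begin{theorem}\label{main}
For all $n$ and $D$ there is a constant $c=c(n,D)>0$ with the following property. Let $X$ be a complete Ricci-flat K\"ahler manifold of complex dimension $n$ which has an algebraic potential of degree at most $D$ with respect to $z$. Then:
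\begin{itemize}
\item[(i)] $\vol B(x,r)\ge c\,r^{2n}$ for all $x\in X$ and $r>0$;
\item[(ii)] the functions $z_1,\dots,z_n$ have polynomial growth.
\end{itemize}
\end{theorem}

This answers the question, in global holomorphic coordinates, for every metric of less than Euclidean volume growth.

\begin{corollary}\label{named}
None of the following metrics has an algebraic potential, whatever the holomorphic map $z$:
\begin{itemize}
\item[(i)] the Tian--Yau metric on the complement of a smooth anticanonical divisor in a Fano manifold, the metrics of Collins--Li \cite{CL}, and Li's metrics of Taub--NUT type on $\C^3$ \cite{Li};
\item[(ii)] the Taub--NUT and Atiyah--Hitchin metrics, in any of their complex structures;
\item[(iii)] Hitchin's metric on the moduli space of stable Higgs bundles of coprime rank and degree over a curve of genus at least two, in any of its complex structures.
\end{itemize}
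\end{corollary}

In real dimension four the obstruction is the only one.

\begin{theorem}\label{surfaces}
A complete connected hyperk\"ahler four-manifold has an algebraic potential in one of its complex structures if and only if it is an ALE space (flat $\R^4$ included). It then has one in each of its complex structures.
\end{theorem}

Neither condition in Definition~\ref{main_def} can simply be dropped. The flat cylinder $\C^\times$ has linear volume growth. Its metric $|dw|^2/|w|^2$ has algebraic {\em coefficients} in the global coordinate $w$, and an algebraic potential in the {\em local} coordinate $\log w$. We do not know whether part (i) of Theorem~\ref{main} holds for meromorphic $z$. In particular, we prove nothing about compact manifolds.

Section 2 collects facts on algebraic functions and on limits of Einstein manifolds. Section 3 contains the proof of Theorem~\ref{main}. The point is that the $z_a$ are algebraic of bounded degree in the Bochner coordinates at {\em every} point of $X$, and that this survives rescaling and passing to limits. If the volume growth were not Euclidean, some limit would have a compact factor. The limits of the polynomials in $z$ would be constant along that factor, and there are too many of them for this. In Section 4 we treat hyperk\"ahler quotients and deduce Corollary~\ref{named} and Theorem~\ref{surfaces}.

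\section{Preliminaries on Algebraic Functions and Limit Spaces}

\subsection{Algebraic functions of bounded degree}

\begin{definition}
A holomorphic function $h$ on a domain in $\C^n$ is {\em algebraic of degree at most $D$} if $P(w,h(w))\equiv0$ for some non-zero polynomial $P$ of total degree at most $D$. We use the same term for a map all of whose components have this property.
\end{definition}

By the identity theorem it is enough to check the equation near one point. The degree is unchanged by affine changes of the variable $w$ and by multiplying $h$ by a non-zero constant.

\begin{lemma}\label{algebraic}
\begin{itemize}
\item[(i)] Being algebraic of degree at most $D$ is preserved by locally uniform limits and by restriction to affine subspaces.
\item[(ii)] Let $F=(F_1,\dots,F_m)$ be algebraic of degree at most $D$, and let $Q$ be a polynomial of degree at most $d$, where $d\ge1$. Then $Q\circ F$ is algebraic of degree at most $dD^m$. If $m=n$ and $F$ is invertible, then $F^{-1}$ is algebraic of degree at most $D^n$.
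\item[(iii)] An entire function of one variable which is algebraic of degree at most $D$ is a polynomial of degree at most $D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For limits, normalize the coefficients of the polynomials and take a convergent subsequence. For the restriction to $\{w_1=0\}$, first divide $P$ by the largest possible power of $w_1$.

(ii) Let $P_a$ be the equation of $F_a$. The set $\{P_a(w,u_a)=0,\ 1\le a\le m\}$ is finite over a general $w$. Hence the graph of $F$ lies in an irreducible component $\Gamma$ of dimension $n$, and $\deg\Gamma\le D^m$ by B\'ezout's theorem. The closure of the image of $\Gamma$ under $(w,u)\mapsto(w,Q(u))$ is a hypersurface in $\C^{n+1}$. The preimage of a general line is given by $n-1$ linear equations and one equation of degree at most $d$. So the hypersurface has degree at most $dD^m$. For the inverse map, use the linear projections $(w,u)\mapsto(u,w_a)$ instead.

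(iii) The equation shows that the function is $O(|w|^D)$ at infinity.
\end{proof}

The next lemma is a qualitative form of the Bernstein inequality for algebraic functions (\cite{RY}).

\begin{lemma}\label{bernstein}
Let $h_j$ be holomorphic functions on a ball $B\subset\C^n$, algebraic of degree at most $D$. If they are uniformly bounded on a non-empty open subset, then they are uniformly bounded on every compact subset of $B$.
\end{lemma}

\begin{proof}
Suppose, after passing to a subsequence, that $|h_j(b_j)|\to\infty$ with $b_j\to b\in B$. Let $a$ be a point of the given open subset. The functions $u_j(\tau)=h_j(a+\tau(b_j-a))$ are defined on a fixed connected neighbourhood of $[0,1]$ in $\C$ and are uniformly bounded near $0$. For large $j$ they are non-constant and algebraic of degree at most $D$, so they take each value at most $D$ times.

Pass to a subsequence along which the points where $u_j\in\{0,1\}$ accumulate only on a finite set. Outside this set the family is normal by Montel's theorem. Being bounded near $0$, it is locally bounded there. By the maximum principle it is locally bounded everywhere, which contradicts $|u_j(1)|\to\infty$.
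\end{proof}

\subsection{Limits of Einstein manifolds}

All manifolds below are complete and connected, and all limits are pointed Gromov--Hausdorff limits. We pass to subsequences without further mention. Let $(X_j,p_j)\to(Z,p)$, where the $X_j$ are K\"ahler manifolds of complex dimension $n$ with $\Ric=\lambda_jg_j$ and $|\lambda_j|\le1$. The sequence is called {\em non-collapsed} if $\vol B(p_j,1)\ge v$ for some $v>0$.

\begin{theorem}[\cite{An}, \cite{Co}, \cite{CC0}, \cite{CC1}, \cite{CC2}]\label{cc}
\
\begin{itemize}
\item[(i)] If $\lambda_j\to0$ and $Z$ contains a line, then $Z$ splits off this line isometrically.
\item[(ii)] There is $\epsilon=\epsilon(n)>0$ with the following property. Suppose that a ball $B(x,r)\subset Z$ with $r\le\epsilon$ is $\epsilon r$-close to the ball of radius $r$ in $\R^{2n}$. Then the sequence is non-collapsed, and $B(x,r/2)$ lies in the regular set $Z^{\reg}$.
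\item[(iii)] Suppose that the sequence is non-collapsed. Then $Z^{\reg}$ is open, dense and connected. It is a K\"ahler--Einstein manifold, and on its compact subsets the metrics and the complex structures converge smoothly. The singular set $S=Z\setminus Z^{\reg}$ has Hausdorff dimension at most $2n-2$. Balls of radius $r\le1$ in $Z$ have volume at most $C(n)r^{2n}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{regular_ball}
For every $v>0$ there is $\eta=\eta(n,v)\in(0,1/8]$ with the following property. In any limit $Z$ with $\vol B(p_j,1)\ge v$, some point $x\in B(p,1/2)$ satisfies $\overline{B(x,\eta)}\subset Z^{\reg}$.
\end{corollary}

\begin{proof}
Otherwise take counterexamples $Z_i$ with $\eta_i\to0$. They converge to another such limit. A small ball around a regular point near its base point is almost Euclidean, and so is the corresponding ball in $Z_i$ for large $i$. Theorem~\ref{cc} (ii) gives a contradiction.
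\end{proof}

We also need the first part of the rescaling theorem of Kapovitch and Wilking (\cite{KW}, Thm.~5.1). We recall how it follows from the theory of splitting maps.

\begin{proposition}\label{rescaling}
Suppose that $\lambda_j\to0$ and $(X_j,p_j)\to(\R^k,0)$ with $k<2n$. Then there are points $x_j\in X_j$ and scales $r_j\to0$ such that $(X_j,r_j^{-2}g_j,x_j)$ converges to $\R^k\times Y$, where $Y$ is compact and is not a point.
\end{proposition}

\begin{proof}
By \cite{CC0} (see also \cite{CN}, Lemma~1.21) there are harmonic maps $b_j\colon B(p_j,2)\to\R^k$ with $|\nabla b_j^a|\le1+o(1)$ such that the average of
$$
\sum_{a,a'}\bigl|\langle\nabla b_j^a,\nabla b_j^{a'}\rangle-\delta_{aa'}\bigr|^2+|\nabla^2b_j|^2
$$
tends to zero. By the weak maximal inequality there are points $x_j\in B(p_j,1)$ such that the averages of this function over $B(x_j,r)$ tend to zero uniformly in $r\le1$. By the same references, for any $r_j\to0$ the limit of $(X_j,r_j^{-2}g_j,x_j)$ then has the form $\R^k\times Y$.

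Let $\delta_j(r)$ be $r^{-1}$ times the Gromov--Hausdorff distance between $B(x_j,r)$ and the ball of radius $r$ in $\R^k$. Fix $\epsilon>0$ so small that no space containing a unit half-ball of $\R^{k+1}$ is within distance $\epsilon$ of the unit ball of $\R^k$. The function $\delta_j$ is continuous. It exceeds $\epsilon$ for small $r$, because $k<2n$. Moreover, $\delta_j\to0$ uniformly on each interval $[r,1]$. Hence there are $r_j\to0$ with $\delta_j(r_j)=\epsilon$.

The unit ball of the resulting limit $\R^k\times Y$ is at distance exactly $\epsilon$ from that of $\R^k$. So $Y$ is not a point. By the choice of $\epsilon$, no point of $Y$ is at distance $1$ from the base point, so $Y$ is compact.
\end{proof}

\section{Geometry of Metrics with Algebraic Potentials}

Fix $n$ and $D$. Let $\calA$ be the class of pairs $(X,z)$, where $X$ is a complete K\"ahler--Einstein manifold of complex dimension $n$ with Einstein constant $|\lambda|\le1$, which has an algebraic potential of degree at most $D$ with respect to $z$. Multiplying the metric by a constant does not change the degree. In particular $\calA$ is closed under scaling the metric up.

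For $d\ge1$ we denote by $\calP_d(X)$ the space of functions $Q(z_1,\dots,z_n)$, where $Q$ is a polynomial of degree at most $d$. Since $z$ is a chart somewhere,
\begin{equation}\label{dimension}
\dim\calP_d(X)=\binom{n+d}{n}.
\end{equation}

\subsection{Bochner coordinates}

A K\"ahler--Einstein metric is real analytic. So in a holomorphic chart $w$ a local potential can be written as $\varphi=\Phi(w,\bar w)$, where $\Phi(w,w')$ is holomorphic. For nearby points $x$ and $y$ put
\begin{equation}\label{kappa}
\kappa_b(x,y)=\frac{\partial\Phi}{\partial w'_b}\bigl(w(x),\overline{w(y)}\bigr)-\frac{\partial\Phi}{\partial w'_b}\bigl(w(y),\overline{w(y)}\bigr).
\end{equation}
Another potential differs from $\Phi$ by a function of $w$ plus a function of $w'$, which does not change $\kappa_b$. Under a change of chart the $\kappa_b$ transform as the components of a $(0,1)$-covector at $y$.

\begin{definition}[\cite{Bo}, \cite{Ca1}]
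The {\em Bochner coordinates} at $y$ are given by the holomorphic germ
$$
q_y\colon(X,y)\to(T^{1,0}_yX,0),\qquad q_y^a(x)=\sum_b g^{a\bar b}(y)\,\kappa_b(x,y).
$$
We identify $T_y^{1,0}X$ with $\C^n$ by a linear isometry.
\end{definition}

The differential of $q_y$ at $y$ is the identity. On flat $\C^n$ one has $q_y(x)=x-y$, and on a product of K\"ahler manifolds $q_y$ is a product map.

\begin{remark}
These are the affine coordinates on the Lagrangian leaves of the complexification $X\times\overline X$, from which Feix builds her hyperk\"ahler metric (\cite{Fe}). Their algebraicity is also the main tool in \cite{Hu}.
\end{remark}

\begin{proposition}\label{uniform_degree}
There is an integer $C_0=C_0(n,D)$ such that for every $(X,z)\in\calA$, every point $y\in X$ and every $f\in\calP_d(X)$, the germ $f\circ q_y^{-1}$ is algebraic of degree at most $C_0d$.
\end{proposition}

\begin{proof}
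Let $X^\circ\subset X$ be the set where $z$ is a local biholomorphism. It is the complement of a proper analytic subset, so it is connected and dense. Taking $w=z$ in (\ref{kappa}), we obtain single-valued real analytic functions $\kappa_b$ on a connected neighbourhood of the diagonal in $X^\circ\times X^\circ$.

On the open set of Definition~\ref{main_def}, the derivatives $\partial\varphi/\partial\bar z_b$ are the conjugates of the $\partial\varphi/\partial z_b$. Hence the $\partial\Phi/\partial w_b'$ are algebraic of degree at most $D$ there. By Lemma~\ref{algebraic} (ii) there are non-zero polynomials $R_b$ of degree at most $D^2$ with
$$
R_b\bigl(z(x),z(y),\overline{z(y)},\kappa_b(x,y)\bigr)=0
$$
near one point of the diagonal. By real analyticity this identity holds on the whole neighbourhood.

Locally $\kappa_b$ is a holomorphic function of the three groups of variables $z(x)$, $z(y)$, $\overline{z(y)}$, regarded as independent, and it satisfies the same equation. Fix $y\in X^\circ$. By Lemma~\ref{algebraic} (i), $\kappa_b(\cdot,y)$ is algebraic of degree at most $D^2$ in $z(x)$. By Lemma~\ref{algebraic} (ii), the inverse map $z\circ q_y^{-1}$ has degree at most $D^{2n}$, and $f\circ q_y^{-1}$ has degree at most $D^{2n^2}d$.

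The germs $q_y^{-1}$ depend continuously on $y$ and are defined on balls of locally uniform radius. So the bound extends from $X^\circ$ to $X$ by Lemma~\ref{algebraic} (i).
\end{proof}

\begin{lemma}\label{charts}
Let $X_j\to Z$ be a non-collapsed sequence, and let $y_j\to y\in Z^{\reg}$. Then, for convergent choices of frames, the maps $q_{y_j}^{-1}$ are defined on a fixed ball in $\C^n$ and converge there smoothly to $q_y^{-1}$.
\end{lemma}

\begin{proof}
The metrics and the complex structures converge smoothly near $y$. So we can choose smoothly convergent holomorphic charts and potentials $\varphi_j$. The potentials solve the equations
$$
\det\bigl(\partial_a\partial_{\bar b}\varphi_j\bigr)=|h_j|^2e^{-\lambda_j\varphi_j},
$$
where the $h_j$ are holomorphic and converge to a nowhere vanishing function. The interior analyticity estimates for elliptic equations (\cite{Mo}) hold uniformly in $j$. Hence the functions $\Phi_j$ converge on a fixed polydisc. By (\ref{kappa}) the maps $q_{y_j}$ converge on a fixed neighbourhood of $y$. The claim follows from the inverse function theorem.
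\end{proof}

\subsection{A doubling inequality}

Let $X_j\to Z$, and let $f_j$ be functions on $X_j$. We say that the sequence $f_j$ is {\em bounded near} $x\in Z$ if there are points $x_j\to x$ and a radius $r>0$ such that $\sup_{B(x_j,r)}|f_j|$ is bounded in $j$.

\begin{lemma}\label{propagation}
Let $X_j\to Z$ be a non-collapsed sequence in $\calA$, and let $f_j\in\calP_d(X_j)$ with $d$ fixed. If the sequence $f_j$ is bounded near one point of $Z$, then it is bounded near every point of $Z^{\reg}$.
\end{lemma}

\begin{proof}
The set of regular points near which the sequence is bounded is open. It is non-empty because $Z^{\reg}$ is dense. Let $y\in Z^{\reg}$ lie in its closure, and let $y_j\to y$. By Lemma~\ref{charts} and Proposition~\ref{uniform_degree}, the functions $f_j\circ q_{y_j}^{-1}$ are algebraic of bounded degree on a fixed ball. They are uniformly bounded on an open subset of it. By Lemma~\ref{bernstein} the sequence is bounded near $y$. Since $Z^{\reg}$ is connected, the lemma follows.
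\end{proof}

The lemma gives no information near the singular set. We obtain it by using the lemma at all scales.

\begin{proposition}\label{doubling}
There is a constant $C=C(n,D,d,v)$ such that for $(X,z)\in\calA$, $f\in\calP_d(X)$ and $p\in X$ with $\vol B(p,1)\ge v$,
$$
\sup_{B(p,1/4)}|f|\le C\sup_{B(p,1/8)}|f| .
$$
\end{proposition}

\begin{proof}
{\bf Step 1:} We may assume that $f\neq0$. Throughout the proof $\dist(p,x)\le1/2$ and $0<\rho\le1$. By the Bishop--Gromov inequality $\vol B(x,\rho)\ge v'\rho^{2n}$, with $v'=v'(n,v)>0$. Let $\eta=\eta(n,v')$ be as in Corollary~\ref{regular_ball}, and put
$$
M(x,\rho)=\sup_{B(x,\rho)}|f|,\qquad m(x,\rho)=\inf_{\dist(x,x')\le\rho}M(x',\eta\rho)>0 .
$$
We claim that there is an integer $N=N(n,D,d,v)\ge1$ such that
\begin{equation}\label{one_step}
m(x,\rho/2)\le2^N m(x,\rho).
\end{equation}
Otherwise take a sequence of counterexamples for which the ratio tends to infinity. Rescale them so that $\rho=1$ and $m(x_j,1)=1$, and let $(Z,x)$ be the limit. The sequence $f_j$ is bounded near some point of $Z$, hence near every regular point by Lemma~\ref{propagation}. By Corollary~\ref{regular_ball} there is $x'\in B(x,1/2)$ with $\overline{B(x',\eta)}\subset Z^{\reg}$. So for $x_j'\to x'$ the numbers $M(x_j',\eta/2)$ are bounded. Then $m(x_j,1/2)$ is bounded, a contradiction.

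Apply (\ref{one_step}) repeatedly, up to the radius $\rho'=2^i\rho\in(1/2,1]$. The point $p$ is an admissible centre in the definition of $m(x,\rho')$, and $\eta\rho'\le1/8$. Therefore
\begin{equation}\label{iterated}
\rho^N m(x,\rho)\le M(p,1/8).
\end{equation}

{\bf Step 2:} There is a constant $C_1=C_1(n,D,d,v)$ such that
\begin{equation}\label{local_max}
M(x,2\rho)\le2^N|f(x)|\quad\Longrightarrow\quad|f(x)|\le C_1\,m(x,\rho).
\end{equation}
Otherwise, after rescaling, we get a sequence with $\rho=1$, $|f_j(x_j)|=1$, $M(x_j,2)\le2^N$ and $m(x_j,1)\to0$. Lemma~\ref{propagation}, applied to $f_j/m(x_j,1)$, shows that $f_j\to0$ at every regular point of the limit. On the other hand, the $f_j$ are harmonic. By the Cheng--Yau gradient estimate (\cite{CY}) they are uniformly Lipschitz on $B(x_j,1)$. Hence $|f_j|\ge1/2$ on a ball of fixed radius around $x_j$. This is impossible, since regular points are dense.

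{\bf Step 3:} Let $x$ be a maximum point of the function $\bigl(1/2-\dist(p,\cdot)\bigr)^N|f|$ on the closed ball of radius $1/2$ around $p$. Define $\rho>0$ by $4\rho=1/2-\dist(p,x)$. On $B(x,2\rho)$ the weight is at least $(2\rho)^N$, so $M(x,2\rho)\le2^N|f(x)|$. Using (\ref{local_max}) and then (\ref{iterated}), we obtain
$$
4^{-N}M(p,1/4)\le(4\rho)^N|f(x)|\le4^NC_1\,\rho^Nm(x,\rho)\le4^NC_1\,M(p,1/8).\qedhere
$$
\end{proof}

\subsection{Non-collapsing}

\begin{theorem}\label{noncollapsing}
There is $c=c(n,D)>0$ such that $\vol B(x,1)\ge c$ for every $(X,z)\in\calA$ and every $x\in X$.
\end{theorem}

The proof needs two lemmas. The first produces a limit with a compact factor.

\begin{lemma}\label{compact_factor}
If Theorem~\ref{noncollapsing} fails, then some non-collapsed sequence in $\calA$ with $\lambda_j\to0$ converges to $\R^k\times Y$, where $k<2n$ and $Y$ is compact.
\end{lemma}

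\begin{proof}
Let $\calL$ be the class of all limits of members of $\calA$, collapsed or not. It is closed under taking tangent cones, and a tangent cone is the limit of a sequence with $\lambda_j\to0$.

Suppose that $W=\R^l\times W'$ lies in $\calL$ and that $W'$ is not a point. Take a tangent cone at an interior point of a geodesic segment in $W'$. By Theorem~\ref{cc} (i) it splits off $\R^{l+1}$. Repeating this, we find an iterated tangent cone of $W$ isometric to $\R^m$, with $l<m\le2n$. If $m=2n$, then $W$ contains small almost Euclidean balls. In that case every sequence converging to $W$ is non-collapsed, by Theorem~\ref{cc} (ii).

If the theorem fails, there is a sequence in $\calA$ with $\vol B(x_j,1)\to0$. Its limit is not a point, because members of $\calA$ are non-compact. By the previous paragraph $\R^k\in\calL$ for some $k<2n$. Take the largest such $k$. The space $\R^k$ is its own tangent cone, so it is the limit of a sequence with $\lambda_j\to0$. Proposition~\ref{rescaling} gives a sequence in $\calA$ with $\lambda_j\to0$ converging to $\R^k\times Y$, where $Y$ is compact and is not a point. This space has an iterated tangent cone $\R^m$ with $m>k$. By the maximality of $k$ we have $m=2n$, so the sequence is non-collapsed.
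\end{proof}

The second lemma describes the algebraic functions on such a limit. Let $t=(t_1,\dots,t_k)$ be the linear coordinates on $\R^k$.

\begin{lemma}\label{liouville}
Let $Z=\R^k\times Y$ be a non-collapsed limit with $Y$ compact. Let $f$ be a holomorphic function on $Z^{\reg}$ such that:
\begin{itemize}
\item[(i)] $f$ and $\nabla f$ are bounded on bounded subsets of $Z^{\reg}$;
\item[(ii)] for every $y\in Z^{\reg}$ the germ $f\circ q_y^{-1}$ is algebraic of degree at most $E$.
\end{itemize}
Then $f$ is a polynomial in $t_1,\dots,t_k$ with constant coefficients, of degree at most $E$ in each variable.
\end{lemma}

\begin{proof}
{\bf Step 1:} Translations of $\R^k$ preserve the regular set, so $Z^{\reg}$ is a Riemannian product $\R^k\times Y^{\reg}$. Fix an index $a$, and let $I$ be the complex structure. The unit vector fields $\partial/\partial t_a$ and $\xi=I\,\partial/\partial t_a$ are parallel. We show that almost every trajectory of $\xi$ in $Z^{\reg}$ exists for all time.

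Fix $T>0$ and a bounded set $K\subset Z^{\reg}$. A trajectory starting in $K$ which ceases to exist before time $T$ converges to a point of a fixed compact subset $S'\subset S$. By Theorem~\ref{cc} (iii), for any $\epsilon>0$ we can cover $S'$ by finitely many balls with
\begin{equation}\label{cover}
S'\subset\bigcup_iB(x_i,r_i),\qquad r_i\le1/2,\qquad\sum_ir_i^{2n-1}<\epsilon .
\end{equation}
The trajectory enters some $B(x_i,r_i)$. At the last preceding time which is an integer multiple of $r_i$, it lies in $B(x_i,2r_i)$. The local flow of $\xi$ is injective and preserves volume. Hence the initial points of such trajectories form a set of volume at most
$$
\sum_i\bigl(T/r_i+1\bigr)\vol B(x_i,2r_i)\le C(n)(T+1)\epsilon .
$$
So this set has measure zero. Negative times are treated in the same way.

{\bf Step 2:} Let $y$ be a point whose trajectory is complete. The commuting flows of $\partial/\partial t_a$ and $\xi$ define a holomorphic map $\gamma\colon\C\to Z^{\reg}$ with $\gamma(0)=y$. Near $y$ the two parallel fields split off a flat complex line as a K\"ahler factor. Therefore $q_y\circ\gamma$ is linear near $0$. By (ii) and Lemma~\ref{algebraic} (i), (iii), the entire function $f\circ\gamma$ is a polynomial of degree at most $E$.

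Thus $(\partial/\partial t_a)^{E+1}f$ vanishes almost everywhere, and hence everywhere. As this holds for each $a$, we can write
$$
f=\sum_{0\le\alpha_a\le E}t^\alpha f_\alpha ,
$$
where the $f_\alpha$ are smooth functions on $Y^{\reg}$. Each $f_\alpha$ is a linear combination of the restrictions of $f$ to finitely many slices $\{t\}\times Y^{\reg}$. Since $Y$ is compact, (i) shows that $f_\alpha$ and $\nabla f_\alpha$ are bounded.

{\bf Step 3:} Let $u$ be a smooth function on $Y^{\reg}$ such that $u$ and $\nabla u$ are bounded and $\Delta u$ is constant. We claim that $u$ is constant.

Regard $u$ as a function on $Z^{\reg}$. Fix a non-zero smooth function $\psi(t)\ge0$ with compact support, and let $S'$ be the part of $S$ lying over this support. It is compact because $Y$ is. The coverings (\ref{cover}) give Lipschitz functions $0\le\chi\le1$, vanishing near $S'$, with $\int|\nabla\chi|\to0$ and $\int(1-\chi)\to0$. Since $\nabla\psi$ is orthogonal to $\nabla u$,
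$$
\int\psi\chi\,\Delta u=-\int\psi\,\nabla\chi\cdot\nabla u\longrightarrow0 .
$$
So the constant $\Delta u$ is zero. Then
$$
\int\psi\chi\,|\nabla u|^2=-\int\psi\,\bar u\,\nabla\chi\cdot\nabla u\longrightarrow0 .
$$
Since $Y^{\reg}$ is connected, the claim follows.

The function $f$ is harmonic. Comparing the coefficients of $t^\alpha$ gives
$$
\Delta f_\alpha=-\sum_a(\alpha_a+1)(\alpha_a+2)\,f_{\alpha+2e_a},
$$
where $e_a$ is the $a$-th basis vector. By the claim and descending induction on $|\alpha|$, all the $f_\alpha$ are constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noncollapsing}]
{\bf Step 1:} Suppose that the theorem fails, and let $X_j\to Z=\R^k\times Y$ be as in Lemma~\ref{compact_factor}. Choose $y\in Z^{\reg}$ and $y_j\to y$. Let $B\subset\C^n$ be a ball centred at $0$ whose closure lies in the ball of Lemma~\ref{charts}.

Fix $d\ge1$. Equip $\calP_d(X_j)$ with the norm $\|f\circ q_{y_j}^{-1}\|_{L^2(B)}$ and choose an orthonormal basis. Its elements are bounded near $y$ by the mean value inequality. We have $\lambda_j\to0$, and for each fixed $R$ the volumes of the balls $B(y_j,R)$ are bounded below. So for large $j$ we can apply Proposition~\ref{doubling} to the metrics $R^{-2}g_j$. After finitely many applications we see that the basis elements are uniformly bounded on $B(y_j,R)$, for any fixed $R$. By the Cheng--Yau estimate so are their gradients.

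Therefore the bases converge to holomorphic functions on $Z^{\reg}$, which are still orthonormal. By (\ref{dimension}) they span a space $\calP_d(Z)$ of dimension $\binom{n+d}{n}$. Its elements satisfy condition (i) of Lemma~\ref{liouville}. By Proposition~\ref{uniform_degree}, Lemma~\ref{charts} and Lemma~\ref{algebraic} (i), they also satisfy condition (ii) with $E=C_0d$. So $\calP_d(Z)$ consists of polynomials in $t$ of total degree at most $kC_0d$.

{\bf Step 2:} Let $H$ be the space of complex linear combinations of $t_1,\dots,t_k$ which are holomorphic on $Z^{\reg}$. The forms $dt_a$ are parallel. So a linear combination lies in $H$ as soon as its differential has type $(1,0)$ at one point. Since $H\cap\overline H=0$, we have
$$
m:=\dim H\le k/2<n .
$$
If a polynomial in $t$ is holomorphic, then its differential at each point is the differential of an element of $H$. Hence it is a polynomial in a basis of $H$. It follows that
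$$
\binom{n+d}{n}=\dim\calP_d(Z)\le\binom{m+kC_0d}{m}.
$$
The constants $m$, $k$ and $C_0$ do not depend on $d$, so the right-hand side is $O(d^{n-1})$. This is a contradiction for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $X$ is Ricci-flat, then all its rescalings lie in $\calA$. So (i) follows from Theorem~\ref{noncollapsing}. By (i), Proposition~\ref{doubling} applies at every scale with the same constant. This gives $\sup_{B(p,2r)}|z_a|\le C\sup_{B(p,r)}|z_a|$ for all $r>0$, and (ii) follows.
\end{proof}

\begin{remark}
Passing holomorphic functions to a limit space in order to rule out collapsing is an idea of G.~Liu (\cite{Liu}). He assumes non-negative bisectional curvature and uses a three circle theorem. Here Proposition~\ref{doubling} takes the place of that theorem.
\end{remark}

\begin{remark}
Theorem~\ref{noncollapsing} also applies to negative Einstein constants. A complete non-compact manifold contains infinitely many disjoint unit balls. So a complete K\"ahler--Einstein metric of finite volume never has an algebraic potential.
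\end{remark}

\section{Hyperk\"ahler Quotients and Metrics of Smaller Growth}

\subsection{Example: quotients of vector spaces}

Let a compact group $K$ act on a quaternionic Hermitian vector space $V$, with hyperk\"ahler moment map $\mu=(\mu_\R,\mu_\C)$. Let $\zeta=(\zeta_\R,\zeta_\C)$ be a $K$-invariant level, and suppose that $K$ acts freely on $\mu^{-1}(\zeta)$. Let $X$ be a connected component of $\mu^{-1}(\zeta)/K$. It is a complete hyperk\"ahler manifold (\cite{HKLR}). Polynomials on $V$ which are invariant under the complexification $G$ of $K$ induce holomorphic functions on $X$. The following is a well-known consequence of the formula for the potential of a K\"ahler quotient.

\begin{proposition}\label{quotients}
Suppose that the functions $z_1,\dots,z_n$ are induced by invariant polynomials and form a chart near some point of $X$. Then $X$ has an algebraic potential with respect to $z$.
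\end{proposition}

\begin{proof}
Lift the point to $\mu^{-1}(\zeta)$. Intersecting $\mu_\C^{-1}(\zeta_\C)$ with a suitable affine subspace, we get a local slice for the action of $G$. The $z_a$ are coordinates on this slice, so it is parametrized by an algebraic map $\sigma(z)$.

There is a unique positive Hermitian element $h=h(z,\bar z)$ of $G$ with $\mu_\R(h\sigma(z))=\zeta_\R$. It is a real analytic and semialgebraic function of $z$, hence algebraic in $(z,\bar z)$. By \cite{HKLR} and \cite{BG}, a K\"ahler potential of $X$ is a real linear combination of $\|h\sigma\|^2$ and of the functions $\log|\chi(h)|$, where $\chi$ runs over finitely many characters of the identity component of $G$. This potential has the form (\ref{shape}).
\end{proof}

\begin{remark}
Let $V$ be the cotangent bundle of a unitary representation, and let $\zeta_\C=0$. Abasheva proved that the quotient is then an affine algebraic quotient in every complex structure other than $\pm I$ (\cite{Ab}, Thm.~4.2). So the hypothesis of Proposition~\ref{quotients} holds in all these complex structures.
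\end{remark}

\subsection{Four-manifolds}

\begin{proof}[Proof of Theorem~\ref{surfaces}]
If $X$ has an algebraic potential, then it has Euclidean volume growth by Theorem~\ref{main}. A complete Ricci-flat four-manifold with Euclidean volume growth is ALE (\cite{CN}, \cite{BKN}).

Conversely, every hyperk\"ahler ALE space is one of Kronheimer's quotients (\cite{Kr2}). In each complex structure it is a resolution of the corresponding affine quotient (\cite{Kr1}). So two invariant polynomials form a chart at a general point, and Proposition~\ref{quotients} applies.
\end{proof}

\begin{remark}
An ALE space asymptotic to $\C^2/\Gamma$ has asymptotic volume ratio $1/|\Gamma|$. By Theorem~\ref{main} (i), the least degree of its potential, over all choices of $z$, tends to infinity with $|\Gamma|$.
\end{remark}

\subsection{Metrics without algebraic potentials}

\begin{proof}[Proof of Corollary~\ref{named}]
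By Theorem~\ref{main} it is enough to check that the volume growth is not Euclidean. This condition does not involve the complex structure. For the metrics in (i) the volume of $B(p,r)$ has order $r^{2n/(n+1)}$, $r^{4n/(n+2)}$ and $r^4$ respectively (\cite{TY}, \cite{CL}, \cite{Li}). For those in (ii) it has order $r^3$.

Let $X$ be the moduli space in (iii), with the complex structure of Higgs bundles. The general fibres of the Hitchin map are compact complex tori of dimension $m=n/2\ge1$ (\cite{Hi2}). They are homologous, so they all have the same volume, and their union is dense.

Suppose that $X$ has Euclidean volume growth. Then for $r_j\to\infty$ the sequence $(X,r_j^{-2}g)$ is non-collapsed. A neighbourhood of a regular point of the limit gives open subsets of $X$ which are biholomorphic and uniformly bi-Lipschitz to Euclidean balls of radii $R_j\to\infty$. Take a general fibre passing within distance $1$ of the centre of such a ball. By Lelong's inequality its volume is at least a fixed positive multiple of $R_j^{2m}$. This is a contradiction for large $j$.
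\end{proof}

\end{document}
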